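\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial}

\begin{document}

\title[Weak Harnack inequality for SPDEs without iteration]{A proof without iteration of the weak Harnack inequality for SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak Harnack inequality of Dareiotis and Gerencs\'er for stochastic parabolic equations with gradient noise and bounded measurable coefficients. It\^o's formula is applied to two functionals of the solution. One controls the expected measure of the set where the solution is small, and the other turns this into a pointwise bound. No iteration is involved, and the lower bound $e^{-N}$ is shown to fail with probability at most $C/N$.
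\end{abstract}

\maketitle

\section{Introduction}

A weak Harnack inequality says that a nonnegative solution of a parabolic equation which is large on a fixed portion of a ball is later bounded away from zero throughout a smaller ball. For divergence form equations with measurable coefficients, such estimates belong to the theory created by De Giorgi \cite{DeG}, Nash \cite{Nash} and Moser \cite{M64}. The form that concerns us goes back to Kru\v{z}kov \cite{Kru}. The usual proofs pass from integral to pointwise information through an infinite sequence of energy estimates.

This note deals with the stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
du_t=\D_i(a^{ij}_t\D_ju_t)\,dt+\sigma^{ik}_t\D_iu_t\,dw^k_t,
\end{equation}
in which the noise has the same scaling as the second order term. For noise of order zero, H\"older continuity was proved in \cite{HWW} and a Harnack inequality in \cite{Wang}. For spatially smooth $\sigma$, Agresti, Sauerbrey and Veraar \cite{ASV} obtain H\"older continuity by removing the noise with a stochastic flow. When both $a$ and $\sigma$ are only bounded and measurable, Dareiotis and Gerencs\'er proved global boundedness by Moser's iteration \cite{DG15}, and then a weak Harnack inequality, which is the main theorem of \cite{DG}. Theirs is the only proof of the latter that we know of in this generality. It starts with a stochastic De Giorgi iteration, in which an exceptional event is discarded at each of infinitely many steps. A logarithmic estimate then propagates positivity in measure, and a second one, with a different truncation, provides the input for the supremum bound.

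Here we prove the same theorem by two direct computations. The main one, Lemma \ref{lem:pointwise}, takes the place of the iteration. Let $\psi$ be a cutoff function, and let $\Phi$ be a convex function that vanishes on $(-\infty,0]$ and blows up like $(1-r)^{-d}$ at $r=1$. The error term in It\^o's formula for $\int\Phi(\psi-u_t)\,dx$ is $\int\Phi''\,dx$. Near the singularity $\Phi''$ is comparable to $\Phi^{1+2/d}$, and this is exactly the power that the Gagliardo--Nirenberg inequality absorbs into the dissipation while the functional is small. As long as the functional is finite, $u\geq\psi-1$. The other computation, Lemma \ref{lem:measure}, concerns the reciprocal of a weighted mean of $\log(1+u_t)$. In both cases the martingale term is removed simply by taking expectations.

Several of the ideas are borrowed. The division into a measure estimate and a measure-to-pointwise estimate is classical. Lemma \ref{lem:measure} is a stochastic form of Moser's weak $L_1$-estimate for the logarithm \cite{M64,M71}, which has its origin in \cite{Nash}; logarithmic estimates for SPDEs appear in \cite{DG,Wang}. For elliptic equations, Tilli \cite{Tilli} avoided iteration by a different argument, based on a differential inequality. Proving positivity by bounding a regularized singular integral is familiar from the thin film equation \cite{BF}. We have not seen the argument of Lemma \ref{lem:pointwise} elsewhere.

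Our notation follows \cite{DG}. We write $B_R$ for the open ball in $\R^d$, $d\geq1$, with center $0$ and radius $R$, and $G_1=[3,4]\times B_1$. The Lebesgue measure and the indicator of a set $A$ are $|A|$ and $I_A$. Integrals in space are over $B_2$, and $(\cdot,\cdot)$ is the inner product of $L_2(B_2)$. Infima of functions are essential ones, and repeated indices are summed. We work on a complete probability space $(\Omega,\mathscr F,P)$ with a filtration $(\mathscr F_t)$ satisfying the usual conditions and independent $(\mathscr F_t)$-Wiener processes $w^1,w^2,\dots$. The letter $C$ stands for positive constants that depend only on $d$ and on the parameters $\lambda,K,\eta$ introduced below.

Section 2 contains the precise statement, Section 3 three elementary lemmas, and Section 4 the proof.

\section{Formulation and main result}

\begin{assumption}\label{as}
The real-valued functions $a^{ij}$ and the $l_2$-valued functions $\sigma^i=(\sigma^{ik})_{k\geq1}$ on $\Omega\times[0,4]\times B_2$ are measurable with respect to the product of the predictable and the Borel $\sigma$-algebras. There are constants $K,\lambda>0$ such that $|a^{ij}|\leq K$, $|\sigma^i|_{l_2}\leq K$, and the matrix $\alpha^{ij}:=a^{ij}-\frac12\sigma^{ik}\sigma^{jk}$ satisfies
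$$
\alpha^{ij}\xi_i\xi_j\geq\tfrac{\lambda}{2}|\xi|^2,\qquad\xi\in\R^d.
$$
\end{assumption}

\begin{definition}
A solution of \eqref{SPDE} is a predictable, continuous $L_2(B_2)$-valued process $(u_t)_{t\in[0,4]}$, with paths almost surely in $L_2([0,4],H^1(B_2))$, such that for every $\phi\in C_c^\infty(B_2)$
$$
d(u_t,\phi)=-(a^{ij}_t\D_ju_t,\D_i\phi)\,dt+(\sigma^{ik}_t\D_iu_t,\phi)\,dw^k_t.
$$
\end{definition}

No boundary condition and no moment condition is imposed.

\begin{theorem}\label{thm}
Let Assumption \ref{as} hold, let $\eta\in(0,1)$, and let $u$ be a solution of \eqref{SPDE}. Suppose that on an event $A\in\mathscr F$
$$
u\geq0\ \text{ on }[0,4]\times B_2,\qquad|\{x\in B_2:u_0(x)\geq1\}|\geq\eta|B_2|.
$$
Then, with $C=C(d,\lambda,K,\eta)$, for every $N>0$
\begin{equation}\label{main}
P\Big(A\cap\big\{\inf_{G_1}u<e^{-N}\big\}\Big)\leq\frac CN.
\end{equation}
\end{theorem}

\begin{remark}
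This is \cite[Theorem 2.2]{DG}, where the bound is $CN^{-\delta}$ with an unspecified $\delta=\delta(d,\lambda,K,\eta)>0$. The event in \eqref{main} serves as the exceptional set $D$ of that statement, with $\delta=1$. The local supremum estimates and the pointwise continuity theorem of \cite{DG} are neither used nor reproved here.
\end{remark}

\section{Preliminaries}

We use two textbook facts. The first is the Gagliardo--Nirenberg inequality \cite{Nir}: for all $d\geq1$ and $g\in H^1_0(B_2)$,
\begin{equation}\label{GN}
\int|g|^{2+4/d}\,dx\leq C\Big(\int g^2\,dx\Big)^{2/d}\int|\nabla g|^2\,dx.
\end{equation}
The second follows from localization and Fatou's lemma. If $X,f,h$ are nonnegative processes, $m$ is a continuous local martingale, and $dX_t\leq(f_t-h_t)\,dt+dm_t$ up to a bounded stopping time $\rho$, then
\begin{equation}\label{fatou}
EX_\rho+E\int_0^\rho h_t\,dt\leq EX_0+E\int_0^\rho f_t\,dt.
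\end{equation}

The following weighted Poincar\'e inequality is well known, see \cite{M64}.

\begin{lemma}\label{lem:poincare}
Let $\varphi\in C_c^\infty(B_2)$ be a nonnegative, nonincreasing function of $|x|$ with $\int\varphi^2dx=1$. For $v\in H^1(B_2)$ and $V=\int\varphi^2v\,dx$,
$$
\int\varphi^2(v-V)^2\,dx\leq2^{d+3}|B_2|\varphi^2(0)\int\varphi^2|\nabla v|^2\,dx.
$$
\end{lemma}

\begin{proof}
By density we may take $v$ smooth. If $\xi$ lies on the segment joining $x$ and $y$, then $\varphi(x)\varphi(y)\leq\varphi(0)\varphi(\xi)$. Hence the left-hand side equals
\begin{multline*}
\frac12\iint\varphi^2(x)\varphi^2(y)(v(x)-v(y))^2\,dx\,dy\\
\leq8\varphi^2(0)\int_0^1\!\!\iint(\varphi^2|\nabla v|^2)(sx+(1-s)y)\,dx\,dy\,ds.
\end{multline*}
Substitute $\xi=sx+(1-s)y$ for $x$ when $s\geq1/2$, and for $y$ when $s<1/2$. This costs a factor of at most $2^d$.
\end{proof}

Next we construct regular approximations of the singular function described in the introduction. For an integer $n\geq4$, let $\Phi=\Phi_n\in C^2(\R)$ vanish on $(-\infty,0]$ and satisfy
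$$
\Phi''(r)=\frac{r}{\big((1-r)\vee\frac1n\big)^{d+2}},\qquad r\geq0.
$$

\begin{lemma}\label{lem:Phi}
On $(-\infty,2]$ we have, with $C$ independent of $n$,
\begin{enumerate}[(i)]
\item $0\leq\Phi'\leq2\Phi''$ and $(\Phi')^2\leq2\Phi\Phi''$;
\item $\Phi''\leq C\big(I_{(0,2]}+\Phi^{1+2/d}\big)$;
\item $\Phi(1)\geq2^{-d-4}n^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $r\in(0,2]$ needs attention. Since $\Phi''$ is nonnegative and nondecreasing, $0\leq\Phi'(r)\leq r\Phi''(r)$ and $\Phi'(r)^2=2\int_0^r\Phi'\Phi''\,dy\leq2\Phi(r)\Phi''(r)$, which is (i).

For $r\leq3/4$ we have $\Phi''(r)\leq4^{d+2}$. For $r\geq3/4$ put $s=(1-r)\vee\frac1n\leq\frac14$. Then $\Phi''\geq\frac12(2s)^{-d-2}$ on $[r-s,r]$, so
$$
\Phi(r)\geq\int_{r-s}^r(r-y)\Phi''(y)\,dy\geq2^{-d-4}s^{-d}.
$$
As $\Phi''(r)\leq2s^{-d-2}$, this proves (ii). The case $r=1$ is (iii).
\end{proof}

We close this section with the standard It\^o formula, in the form that we need. For a solution $u$ with $u_0\geq0$, define the stopping time
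\begin{equation}\label{tau}
\tau=4\wedge\inf\{t\in[0,4]:\|u_t^-\|_{L_2(B_2)}>0\},
\end{equation}
where $\inf\emptyset=\infty$. By continuity in $L_2(B_2)$, we have $u_t\geq0$ for all $t\leq\tau$, and $\tau=4$ whenever $u\geq0$ on $[0,4]\times B_2$.

\begin{lemma}\label{lem:ito}
Let $F=F(t,x,r)$ be a $C^2$ function on $[0,4]\times\R^d\times(-1,\infty)$, and let primes denote derivatives in $r$. Suppose that for $r\geq0$ the functions $\D_tF$, $F'$, $F''$, $\D_iF'$ are bounded, and $F$ vanishes for $x$ outside a compact set $S\subset B_2$. If $u$ is a solution with $u_0\geq0$, then on $[0,\tau]$
\begin{align*}
d\int F\,dx={}&\int\big(\D_tF-F''\alpha^{ij}\D_iu\,\D_ju-(\D_iF')a^{ij}\D_ju\big)\,dx\,dt\\
&+\int F'\sigma^{ik}\D_iu\,dx\,dw^k_t,
\end{align*}
where $F$ and its partial derivatives are evaluated at $(t,x,u_t(x))$.
\end{lemma}

\begin{proof}
Let the superscript $\varepsilon$ denote convolution in $x$ with a nonnegative mollifier supported in $B_\varepsilon$, where $\varepsilon<\operatorname{dist}(S,\D B_2)$. For $x$ near $S$, the real process $u^\varepsilon_t(x)$ is nonnegative on $[0,\tau]$ and satisfies
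$$
du^\varepsilon=\D_i(a^{ij}\D_ju)^\varepsilon\,dt+(\sigma^{ik}\D_iu)^\varepsilon\,dw^k_t.
$$
Apply the one-dimensional It\^o formula to $F(t,x,u_t^\varepsilon(x))$ and integrate in $x$. The stochastic Fubini theorem (see \cite{Kry}) applies, since the integrand is almost surely in $L_2([0,\tau]\times S,l_2)$. After an integration by parts, the drift is the integral over $S$ of
$$
\D_tF-(F''\D_iu^\varepsilon+\D_iF')(a^{ij}\D_ju)^\varepsilon+\tfrac12F''\sum_k|(\sigma^{ik}\D_iu)^\varepsilon|^2,
$$
with the derivatives of $F$ evaluated at $(t,x,u^\varepsilon_t(x))$. Let $\varepsilon\to0$. Almost surely, $u_t^\varepsilon\to u_t$ in $L_2(S)$ for every $t$, all mollified terms converge in $L_2([0,\tau]\times S)$, and the derivatives of $F$ above converge boundedly in measure. Therefore the Lebesgue integrals converge almost surely, and the stochastic integrals converge uniformly in probability.
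\end{proof}

\section{Proof of the main result}

In the two lemmas below, $u$ is a solution with $u_0\geq0$, the time $\tau$ is given by \eqref{tau}, and
$$
\mu_t=|\{x\in B_{3/2}:u_t(x)<2\}|.
$$

\begin{lemma}\label{lem:pointwise}
We have
$$
P\Big(\tau=4,\ \inf_{G_1}u<1\Big)\leq CE\int_0^\tau\mu_t\,dt.
$$
\end{lemma}

\begin{proof}
Fix a smooth function $\psi:[0,4]\times\R^d\to[0,2]$ that equals $2$ on $G_1$ and vanishes if $t=0$ or $|x|\geq3/2$. With $\Phi=\Phi_n$ and $t\leq\tau$, set
$$
z=\psi-u,\qquad X_t=X^n_t=\int\Phi(z_t)\,dx,\qquad J_t=\int\Phi''(z_t)|\nabla z_t|^2\,dx.
$$
Since $u_t\geq0$, we have $z_t\leq2$, $X_0=0$, and $\{z_t>0\}\subset B_{3/2}\cap\{u_t<2\}$.

Apply Lemma \ref{lem:ito} to $F=\Phi(\psi-r)$. By Lemma \ref{lem:Phi}(i) and Young's inequality, the integrand of the drift is
\begin{align*}
\Phi'(z)\D_t\psi-\Phi''(z)\big(\alpha^{ij}\D_iu\,\D_ju-a^{ij}\D_i\psi\,\D_ju\big)
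&\leq\Phi''(z)\big(C-\tfrac\lambda4|\nabla u|^2\big)\\
&\leq\Phi''(z)\big(C-\tfrac\lambda8|\nabla z|^2\big).
\end{align*}
Again by Lemma \ref{lem:Phi}(i), for almost every $t\leq\tau$ the function $g=\sqrt{\Phi(z_t)}$ lies in $H^1_0(B_2)$, and $|\nabla g|^2\leq\frac12\Phi''(z_t)|\nabla z_t|^2$. Thus Lemma \ref{lem:Phi}(ii) and \eqref{GN} give
$$
\int\Phi''(z_t)\,dx\leq C\mu_t+C\int g^{2+4/d}\,dx\leq C\mu_t+CX_t^{2/d}J_t.
$$
Consequently, with a continuous local martingale $m$ and a constant $C_0$ independent of $n$,
$$
dX_t\leq C_0\mu_t\,dt+\big(C_0X_t^{2/d}-\tfrac\lambda8\big)J_t\,dt+dm_t.
$$

Define $\theta>0$ by $C_0\theta^{2/d}=\lambda/8$, and let $\rho=\tau\wedge\inf\{t\leq\tau:X_t\geq\theta\}$. Up to time $\rho$ the middle term is nonpositive, so by \eqref{fatou}
\begin{equation}\label{max}
\theta\,P\Big(\max_{t\leq\tau}X^n_t\geq\theta\Big)\leq EX^n_\rho\leq C_0E\int_0^\tau\mu_t\,dt.
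\end{equation}
If $\tau=4$ and $\inf_{G_1}u<1$, then for some $t\in[3,4]$ the set $B_1\cap\{u_t<1\}$ has positive measure. On this set $z_t>1$, so $X^n_t\to\infty$ as $n\to\infty$, by Lemma \ref{lem:Phi}(iii). Hence the event in \eqref{max} occurs for all large $n$, and Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem:measure}
If $N>0$ and $|\{x\in B_2:u_0(x)\geq e^N\}|\geq\eta|B_2|$ almost surely, then
$$
E\int_0^\tau\mu_t\,dt\leq\frac CN.
$$
\end{lemma}

\begin{proof}
Choose $R\in[3/2,2)$ with $|B_2\setminus B_R|\leq\eta|B_2|/2$, and fix $\varphi$ as in Lemma \ref{lem:poincare} that is a positive constant on $B_R$. With a constant $H\geq1$ to be chosen, set for $t\leq\tau$
$$
v=H+\log(1+u),\qquad V_t=\int\varphi^2v_t\,dx,\qquad\mathcal D_t=\int\varphi^2|\nabla v_t|^2\,dx.
$$
Then $V_t\geq H$. Moreover $V_0\geq N/C$, because $v_0\geq N$ on a subset of $B_R$ of measure at least $\eta|B_2|/2$.

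Lemma \ref{lem:ito} with $F=\varphi^2(H+\log(1+r))$ and Young's inequality give
$$
dV_t=\int\big(\varphi^2\alpha^{ij}\D_iv\,\D_jv-2\varphi\,\D_i\varphi\,a^{ij}\D_jv\big)\,dx\,dt+dm_t\geq\big(\tfrac\lambda4\mathcal D_t-C_1\big)\,dt+dm_t,
$$
where $dm_t=\int\varphi^2\sigma^{ik}\D_iv\,dx\,dw^k_t$. By the Cauchy--Schwarz inequality, $d\langle m\rangle_t\leq C_2\mathcal D_t\,dt$. Neither $C_1$ nor $C_2$ depends on $H$, and we take
$$
H=1+8C_2/\lambda,\qquad\gamma=C_1+\lambda/8.
$$
Since $C_2/V_t\leq\lambda/8$ and $V_t\geq1$, It\^o's formula yields
\begin{align*}
d\,\frac{e^{-\gamma t}}{V_t}
&=\frac{e^{-\gamma t}}{V_t^2}\Big(-\gamma V_t\,dt-dV_t+\frac{d\langle m\rangle_t}{V_t}\Big)\\
&\leq-\frac\lambda8e^{-\gamma t}\,\frac{1+\mathcal D_t}{V_t^2}\,dt-\frac{e^{-\gamma t}}{V_t^2}\,dm_t.
\end{align*}
Therefore, by \eqref{fatou},
\begin{equation}\label{log}
E\int_0^\tau\frac{1+\mathcal D_t}{V_t^2}\,dt\leq CE\frac1{V_0}\leq\frac CN.
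\end{equation}

Where $u_t<2$ we have $0\leq v_t\leq H+\log3$, and so $V_t^2\leq C+2(v_t-V_t)^2$. Integrating this over $B_{3/2}\cap\{u_t<2\}$ against $\varphi^2$ and using Lemma \ref{lem:poincare}, we obtain $\mu_tV_t^2\leq C(1+\mathcal D_t)$. The claim now follows from \eqref{log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\Omega_0\in\mathscr F_0$ be the event that $u_0\geq0$ and $|\{u_0\geq1\}|\geq\eta|B_2|$. By continuity in $L_2(B_2)$, we have $A\subset\Omega_0$. The equation is linear and constants solve it, so
$$
\tilde u=e^N\big(uI_{\Omega_0}+I_{\Omega\setminus\Omega_0}\big)
$$
is a solution, and it satisfies the hypotheses of Lemmas \ref{lem:pointwise} and \ref{lem:measure}. Let $\tau$ and $\mu$ be defined in terms of $\tilde u$. On $A$ we have $\tilde u=e^Nu$ and $\tau=4$. Hence
\[
P\Big(A\cap\big\{\inf_{G_1}u<e^{-N}\big\}\Big)\leq P\Big(\tau=4,\ \inf_{G_1}\tilde u<1\Big)\leq CE\int_0^\tau\mu_t\,dt\leq\frac CN.\qedhere
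\]
\end{proof}

\end{document}
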